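# $\mathcal H_\infty$ model reduction of bilinear control systems via an associated linear system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model order reduction (MOR) schemes have been carried over from linear to bilinear systems one at a time. The available a priori $\mathcal H_\infty$-error bounds concern balancing with type II Gramians and involve the sum of the neglected Hankel singular values. We show that the linear theory can be carried over as a whole. From the Gramians, of type I or type II, we build a linear system of the same order. An explicit formula turns any stable reduced model of this system into a bilinear reduced model of the same order. The $\mathcal H_\infty$-error grows at most by the factor $(1-\theta)^{-3/2}$, where $\theta<1$ is the relative size of the controls. The same holds for a class of nonlinear systems. As a consequence, we improve the sum bound by a factor of the reduced order, which gives the optimal rate. We also prove a converse for the gain that type II theory estimates. Up to constants and the margin $\theta$, optimal bilinear MOR amounts to one linear $\mathcal H_\infty$ problem and one semidefinite program.

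**Keywords:** Model order reduction, bilinear systems, Gramians, error bound, near-optimal approximation.

**MSC classification:** 93A15, 93B11, 93B36, 93C10, 93E03.

## 1 Introduction

Spatial discretisations of controlled partial differential equations are often too large to be simulated repeatedly. Model order reduction (MOR) replaces them by a reduced order model (ROM), ideally with a guarantee for the output error. For linear systems there are many ways to find a ROM, and a single computable number, the $\mathcal H_\infty$-norm of the error, certifies the result. For bilinear systems, in which the control multiplies the state, each method has so far needed its own extension and its own analysis.

Interpolation-based methods were extended in [3, 11]. Balanced truncation (BT) with the type I Gramians, which solve linear matrix equations, is studied in [4]. Bounds for its peak output error can be found in [2, 26], and in [27] for quadratic bilinear systems. Using type II Gramians, which originate in the stochastic setting [5], Redmann [23] proved
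$$\|y-\hat y\|_{L^2_T}\le 2(\sigma_{r+1}+\dots+\sigma_n)\|u\|_{L^2_T}$$
for bounded controls, where the $\sigma_j$ are the Hankel singular values (HSVs). Extensions are given in [24, 25], and a bound of the same form for nonlinear systems with odd symmetry in [7]. These results leave three questions open. Can other MOR schemes have such a guarantee? Is the sum of the HSVs necessary? How close can one get to the best ROM of a given order?

For a linear system in feedback with a nonlinearity, it is well known that one can reduce the linear part and apply a small gain argument [6, 19, 28]. There, one factorisation of the nonlinearity serves both to bound the signals and to propagate the error. If the nonlinearity has full rank, the HSVs of the resulting linear part need not decay. We use two different factorisations, one adapted to each Gramian, and connect them by a least squares problem. The HSVs of our linear system are then bounded by those of the bilinear one.

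This linear system is introduced in Section 2. Section 3 explains how a ROM for it is lifted to the original system. Our main result, Theorem 4.2, states that lifting preserves the $\mathcal H_\infty$-error up to an explicit factor, whichever linear method is used. In Section 5, we deduce that HSVs of order $j^{-\alpha}$, $\alpha>1$, allow an error of order $r^{-\alpha}$, whereas the bound above gives $r^{1-\alpha}$. In Section 6, we characterise the optimal error in the gain underlying the type II theory, and we attain it up to constants by semidefinite programming. All upper bounds require a margin $\theta<1$ in the size of the bilinear term, which [23] does not need.

## 2 Setting and the associated linear system

We study
$$\dot x(t)=Ax(t)+Bu(t)+f(x(t),u(t)),\qquad y(t)=Cx(t),\qquad x(0)=0,\tag{1}$$
with $x(t)\in\mathbb R^n$, $y(t)\in\mathbb R^p$ and controls $u\in L^2_T:=L^2(0,T)$ taking values in a set $U\subset\mathbb R^m$. The Euclidean and spectral norms are denoted by $|\cdot|$, and $E^+$ is the Moore–Penrose inverse of $E$.

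We fix $k>0$, $\theta\in(0,1)$ and matrices $N_1,\dots,N_q\in\mathbb R^{n\times n}$. We assume that $f$ is continuous and that, for all $x,x'\in\mathbb R^n$ and $u\in U$,
$$f(0,u)=0,\qquad f(x,u)-f(x',u)\in\Big\{\sum_{i=1}^q v_iN_i(x-x'):\ |v|\le\theta k\Big\}.\tag{2}$$
The main example is the *bilinear system* with bounded controls,
$$f(x,u)=\sum_{i=1}^m N_ix\,u_i,\qquad q=m,\qquad U=\{u:|u|\le\theta k\}.$$
Condition (2) also holds for every smooth $f$ with $f(0,u)=0$ whose Jacobian in $x$ stays in the ellipsoid $\{\sum_i v_iN_i:|v|\le\theta k\}$. No symmetry of $f$ is needed.

**Type I and type II Gramians.** Let $A_k=A+\frac{k^2}{2}I$. As in [23], we assume the mean square stability condition
$$\sigma\Big(I\otimes A_k+A_k\otimes I+\sum_i N_i\otimes N_i\Big)\subset\mathbb C_-.\tag{3}$$
In particular, $A_k$ and $A$ are Hurwitz. The observability Gramian $Q\ge0$ solves
$$A_k^TQ+QA_k+\sum_i N_i^TQN_i=-C^TC.\tag{4}$$
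By (3), every symmetric solution of (4) with "$\le$" in place of "$=$" dominates $Q$. A reachability Gramian is a matrix $P>0$ satisfying one of
$$A_kP+PA_k^T+\sum_i N_iPN_i^T\le-BB^T\qquad\text{(type I)},\tag{5}$$
$$A_k^TP^{-1}+P^{-1}A_k+\sum_i N_i^TP^{-1}N_i\le-P^{-1}BB^TP^{-1}\qquad\text{(type II)}.\tag{6}$$
Both inequalities are solvable under (3), see [5, 9]. For (5), it suffices to solve a linear equation, after adding a small multiple of $I$ to $BB^T$ if necessary. The HSVs $\sigma_1\ge\sigma_2\ge\dots$ are the square roots of the eigenvalues of $PQ$, with $\sigma_j=0$ for $j>n$.

**The associated linear system.** We write $[X_1;\dots;X_q]$ for stacked matrices. Let $M=[Q^{1/2}N_1;\dots;Q^{1/2}N_q]$ and
$$\begin{aligned}
E&=[N_1P^{1/2},\dots,N_qP^{1/2}],&F&=kP^{-1/2}&&\text{for type I},\\
E&=kP^{1/2},&F&=[P^{-1/2}N_1;\dots;P^{-1/2}N_q]&&\text{for type II}.
\end{aligned}$$
In both cases, the Gramian relations become
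$$AP+PA^T+BB^T+EE^T+PF^TFP\le0,\qquad A^TQ+QA+C^TC+M^TM+k^2Q=0.\tag{7}$$
Moreover, $\sum_i v_iN_ix=Ew$, where $w=[v_1P^{-1/2}x;\dots;v_qP^{-1/2}x]$ for type I and $w=k^{-1}\sum_i v_iP^{-1/2}N_ix$ for type II. In both cases $|w|\le|v||Fx|/k$. Hence, (2) with $x'=0$ gives
$$EE^+f(x,u)=f(x,u),\qquad |E^+f(x,u)|\le\theta|Fx|.\tag{8}$$
The *associated linear system* is
$$G(s)=\begin{bmatrix}C\\ M\end{bmatrix}(sI-A)^{-1}\begin{bmatrix}B&E\end{bmatrix}.\tag{9}$$
By (7), its Gramians are bounded by $P$ and $Q$. Its HSVs therefore satisfy $\sigma_j(G)\le\sigma_j$.

**Energy estimates.** Let $\dot z=Az+Bu+Ew$. We multiply the first relation in (7) by $P^{-1}$ from both sides and complete the square. This yields
$$\frac{d}{dt}\,z^TP^{-1}z\le|u|^2+|w|^2-|Fz|^2.\tag{10}$$
Next, let $\dot e=Ae+\sum_i v_iN_ig$ with $|v|^2\le\theta^2\lambda$. Young's inequality gives $2e^TQ\sum_i v_iN_ig\le\lambda e^TQe+\theta^2|Mg|^2$. With (7), we obtain
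$$\frac{d}{dt}\,e^TQe\le(\lambda-k^2)\,e^TQe-|Ce|^2-|Me|^2+\theta^2|Mg|^2.\tag{11}$$

**Results from the linear theory.** Let $\mathcal R_r$ be the set of real, stable, strictly proper rational matrix functions of McMillan degree at most $r$. We use three classical facts.

- **(L1)** Let $H(s)=C_0(sI-A_0)^{-1}B_0$ with $A_0$ Hurwitz. Let $P_0,Q_0>0$ satisfy $A_0P_0+P_0A_0^T+B_0B_0^T\le0$ and $A_0^TQ_0+Q_0A_0+C_0^TC_0\le0$. Suppose that all eigenvalues of $P_0Q_0$ are at least $\gamma^2$ and that at most $r$ of them are larger. Then $\|H-\hat H\|_\infty\le2\gamma$ for some $\hat H\in\mathcal R_r$. This is the BT bound [10, 12], applied after enlarging $B_0$ and $C_0$ so that equalities hold.
- **(L2)** For $H\in\mathcal R_n$, there is $\hat H\in\mathcal R_r$ such that the Hankel operator of $H-\hat H$ has norm $\sigma_{r+1}(H)$ [12].
- **(L3)** Let $H$ be real, rational and proper, with all poles in the open right half-plane. Then a best approximation of $H$ from $\mathcal H_\infty$ in the $L^\infty(i\mathbb R)$-norm can be chosen real, rational and of McMillan degree at most that of $H$ [12].

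## 3 Lifting of linear reduced order models

Suppose that some linear MOR scheme has produced
$$\hat G(s)=\begin{bmatrix}\hat C\\ \hat M\end{bmatrix}(sI-\hat A)^{-1}\begin{bmatrix}\hat B&\hat E\end{bmatrix},\qquad\|G-\hat G\|_\infty\le\varepsilon,\tag{12}$$
where $\hat A\in\mathbb R^{r\times r}$ is Hurwitz and $\varepsilon>0$. The model $\hat G$ does not have to be a projection of $G$.

To evaluate $f$, we need a full state $\xi$ that represents the reduced state $\hat x$. By (11), $M\xi$ has to be accurate. By (8), $F\xi$ must not be too large. We therefore choose $\xi$ as a minimiser of
$$J(\zeta)=|M\zeta-\hat M\hat x|^2+\delta^2|F\zeta|^2,\qquad\delta^2:=\frac{\theta\varepsilon^2}{1-\theta}.\tag{13}$$
Such a minimiser is
$$\xi=V\hat x,\qquad V=(M^TM+\delta^2F^TF)^+M^T\hat M\in\mathbb R^{n\times r}.\tag{14}$$
The *lifted ROM* is
$$\dot{\hat x}=\hat A\hat x+\hat Bu+\hat EE^+f(V\hat x,u),\qquad\hat y=\hat C\hat x,\qquad\hat x(0)=0.\tag{15}$$
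It has order $r$. If (1) is bilinear, then so is (15), with $\hat N_i=\hat EE^+N_iV$. By (2), $f$ is globally Lipschitz in $x$, so that (1) and (15) have unique global solutions.

## 4 $\mathcal H_\infty$-error bound for the lifted model

We first isolate an argument that will be used for three different norms.

**Lemma 4.1.** *Let $\|\cdot\|$ be the norm of an $L^2$ space, and suppose that all norms below are finite. Let $\xi$ minimise (13) at every point, where $F$ may depend on the point. Assume that, for some $\nu\ge0$,*

*(a) $\|Fz\|\le\nu$,*

*(b) $\|Cz-\hat y\|^2+\|Mz-\hat M\hat x\|^2\le\varepsilon^2\nu^2$.*

*Then $\|F\xi\|^2\le\nu^2/\theta$. If, in addition, $\nu^2=\|u\|^2+\|w\|^2$ and*

*(c) $\|w\|\le\theta\|F\xi\|$,*

*(d) $\|C(x-z)\|^2+\|M(x-z)\|^2\le\theta^2\|M(x-\xi)\|^2$,*

*then $\|Cx-\hat y\|\le\varepsilon(1-\theta)^{-3/2}\|u\|$.*

*Proof.* The normal equations for $\xi$ imply
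$$J(z)=J(\xi)+|M(z-\xi)|^2+\delta^2|F(z-\xi)|^2.$$
We integrate and use (a) and (b). Since $\varepsilon^2+\delta^2=\delta^2/\theta=\varepsilon^2/(1-\theta)$, this gives
$$\delta^2\|F\xi\|^2+\|M(z-\xi)\|^2\le\frac{\delta^2\nu^2}{\theta}=\frac{\varepsilon^2\nu^2}{1-\theta}.$$
The first claim follows, and $\beta:=\|M(z-\xi)\|\le\varepsilon\nu/\sqrt{1-\theta}$.

By (c), we have $\|w\|^2\le\theta\nu^2$, and hence $\nu^2\le\|u\|^2/(1-\theta)$. Setting $\alpha=\|M(x-z)\|$, we obtain from (d) that
$$\|C(x-z)\|^2\le\theta^2(\alpha+\beta)^2-\alpha^2\le\frac{\theta^2\beta^2}{1-\theta^2}\le\frac{\theta^2\varepsilon^2\nu^2}{(1-\theta)^2}.$$
The second step is a maximisation over $\alpha$. Together with (b), this yields
$$\|Cx-\hat y\|\le\frac{\theta\varepsilon\nu}{1-\theta}+\varepsilon\nu=\frac{\varepsilon\nu}{1-\theta}\le\frac{\varepsilon\|u\|}{(1-\theta)^{3/2}}.\qquad\square$$

**Theorem 4.2.** *Assume (2) and (3), and let $P$ be of type I or type II. Let $\hat G$ be any linear model satisfying (12). Then, for all $T>0$ and all $u\in L^2_T$ with values in $U$, the lifted ROM (15) satisfies*
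$$\|y-\hat y\|_{L^2_T}\le\frac{\varepsilon}{(1-\theta)^{3/2}}\,\|u\|_{L^2_T}.$$

*Proof.* Let $\xi=V\hat x$ and $w=E^+f(\xi,u)$. We introduce an auxiliary state by
$$\dot z=Az+Bu+Ew,\qquad z(0)=0,$$
and check the assumptions of Lemma 4.1 in $L^2_T$, with $\nu^2=\|u\|^2+\|w\|^2$.

Integrating (10) gives (a). The signals $[Cz;Mz]$ and $[\hat y;\hat M\hat x]$ are the responses of $G$ and $\hat G$ to the same input $[u;w]$. Thus, (12) and causality give (b). Condition (c) follows from (8).

By (8) and (2), the difference $e=x-z$ satisfies
$$\dot e=Ae+f(x,u)-f(\xi,u)=Ae+\sum_i v_iN_i(x-\xi),\qquad|v|\le\theta k.$$
Integrating (11) with $\lambda=k^2$ and $g=x-\xi$ gives (d). $\square$

The factor in Theorem 4.2 does not depend on $n$, $r$, $T$ or the system matrices. It tends to one as $\theta\to0$.

**Remark.** Lifting preserves stability. Conditions (a) and (b) hold for arbitrary inputs $[u;w]$. The first claim of Lemma 4.1 therefore gives
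$$\|FV(sI-\hat A)^{-1}\hat E\|_\infty\le\theta^{-1/2}<\theta^{-1}.$$
By the bounded real lemma, there is $Y>0$ with $\hat A^TY+Y\hat A+\theta^2V^TF^TFV+Y\hat E\hat E^TY<0$. In view of (8), $\hat x^TY\hat x$ decays exponentially along $\dot{\hat x}=\hat A\hat x+\hat EE^+f(V\hat x,u)$, uniformly over all controls with values in $U$.

For bilinear systems, the bound on the controls can be dropped if $V$ may depend on $|u(t)|$. In this case we use the classical type I Gramians, that is, $k=0$.

**Theorem 4.3.** *Let (1) be bilinear with $U=\mathbb R^m$, and let (3), (4) and (5) hold with $k=0$. Let $\hat G$ satisfy (12) and let $\theta\in(0,1)$. Define $V(t)$ by (14) with $F(t)=\theta^{-1}|u(t)|P^{-1/2}$. Then, for all $T>0$ and $u\in L^2_T$, the ROM (15) satisfies*
$$\|y-\hat y\|_{L^2_T}\le\frac{\theta\varepsilon}{(1-\theta)^{3/2}}\Big(\exp\big(\theta^{-2}\|u\|^2_{L^2_T}\big)-1\Big)^{1/2}.$$

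*Proof.* Define $\xi$, $w$, $z$ and $e$ as before. We have $|w|\le|u||P^{-1/2}\xi|=\theta|F\xi|$, which is (c). Moreover, $J(\xi)\le J(0)$ gives $\delta|F\xi|\le|\hat M\hat x|$ and $|M\xi|\le2|\hat M\hat x|$. Hence, the state matrix of the ROM is bounded in $t$, and all norms below are finite.

Set $\lambda=|u|^2/\theta^2$ and $\rho(t)=\exp(-\int_0^t\lambda)$. We apply Lemma 4.1 with the measure $\rho(t)\,dt$ on $[0,T]$. Estimates (10) and (11) remain valid for $k=0$, where the last term of (10) vanishes. They yield
$$\frac{d}{dt}\big(\rho\,z^TP^{-1}z\big)\le\rho\big(|u|^2+|w|^2-|F(t)z|^2\big),$$
$$\frac{d}{dt}\big(\rho\,e^TQe\big)\le\rho\big(\theta^2|M(x-\xi)|^2-|Ce|^2-|Me|^2\big).$$
This proves (a) and (d). The unweighted version of (b) holds on every interval $[0,t]$. Since $\rho$ is non-increasing, integration by parts gives the weighted version. Consequently,
$$\rho(T)\|y-\hat y\|^2_{L^2_T}\le\frac{\varepsilon^2}{(1-\theta)^3}\int_0^T\rho|u|^2dt=\frac{\varepsilon^2\theta^2}{(1-\theta)^3}\big(1-\rho(T)\big).\qquad\square$$

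## 5 $\mathcal H_\infty$-error bound beyond the sum of the HSVs

Since $\sigma_j(G)\le\sigma_j$, every a priori bound for linear systems now applies to (1). The numbers of inputs and outputs of $G$ grow with $n$, so we need a bound that does not depend on them.

For scalar functions, the rate in the next lemma is due to Pekarskii [20]. The first step of the proof is the classical decomposition of nuclear Hankel operators [8, 21]. The second step is a matrix analogue of partial balayage [13]. The idea of raising the multiplicity of an HSV through Lyapunov inequalities goes back to [14].

**Lemma 5.1.** *Let $H\in\mathcal R_n$ and $\tau=\sum_j\sigma_j(H)$. For every integer $\ell\ge0$, there is $\hat H\in\mathcal R_{2\ell}$ with $\|H-\hat H\|_\infty\le6\tau/(\ell+1)$.*

*Proof.* We may assume that $\tau>0$.

*Step 1: a realisation with a normal state matrix.* The impulse response $h$ of $H$ has a Schmidt decomposition
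$$h(t+t')=\sum_j\sigma_j(H)\,\varphi_j(t)\psi_j(t')^T$$
with orthonormal families in $L^2(0,\infty)$. For $z=a+ib$ with $a>0$, let $\Phi_j(z)=\int_0^\infty\sqrt t\,\varphi_j(t)e^{-zt}dt$, and define $\Psi_j$ from $\psi_j$ in the same way. By Plancherel's theorem, $\iint|\Phi_j|^2\,da\,db=\iint|\Psi_j|^2\,da\,db=\pi$. Since $\int_0^t\sqrt{t'(t-t')}\,dt'=\pi t^2/8$, we have
$$\frac\pi8H''(z)=\sum_j\sigma_j(H)\,\Phi_j(z)\Psi_j(z)^T.$$
With the nuclear norm $|\cdot|_*$, the Cauchy–Schwarz inequality gives $\iint|H''(z)|_*\,da\,db\le8\tau$.

For $\operatorname{Re}s\ge0$, Cauchy's formula yields $\int_{\mathbb R}H''(z)(s+\bar z)^{-1}db=2\pi H''(s+2a)$. Moreover, $\int_0^\infty aH''(s+2a)\,da=H(s)/4$. Therefore,
$$H(s)=\frac2\pi\iint H''(z)\,\frac{a}{s+\bar z}\,da\,db.$$
The function $a/(s+\bar z)$ has $\mathcal H_\infty$-norm one and depends continuously on $z$ in this norm. We discretise the integral and split the matrix coefficients by singular value decompositions. For every $\eta>0$, this gives a finite sum
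$$\tilde H(s)=\sum_j\frac{a_j\,c_jg_j^T}{s+\bar z_j},\qquad\|H-\tilde H\|_\infty\le\eta,\qquad|c_j|=|g_j|,\qquad\sum_j|c_j|^2\le\frac{16\tau}{\pi},$$
with complex vectors $c_j,g_j$ and $a_j=\operatorname{Re}z_j$.

We regard $\dot x_j=-\bar z_jx_j+\sqrt{a_j}\,g_j^Tu$, $y=\operatorname{Re}\sum_j\sqrt{a_j}\,c_jx_j$ as a real system $(A_0,B_0,C_0)$. Its transfer function is $H_0(s)=\frac12\big(\tilde H(s)+\overline{\tilde H(\bar s)}\big)$, so that $\|H-H_0\|_\infty\le\eta$. The matrix $D=-(A_0+A_0^T)=\operatorname{diag}(2a_jI_2)$ commutes with $A_0$, and
$$\operatorname{tr}(D^{-1}B_0B_0^T)=\operatorname{tr}(D^{-1}C_0^TC_0)\le8\tau/\pi.$$

*Step 2: Gramians close to a multiple of the identity.* Let $\gamma=8\tau/(\pi(\ell+1))$ and $R=D^{-1/2}C_0^TC_0D^{-1/2}$. On symmetric matrices, consider the linear map $\mathcal T(Y)=-A_0^TY-YA_0$. It is coercive, because $\operatorname{tr}(Y\mathcal T(Y))=\operatorname{tr}(YDY)$.

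A variational inequality with a coercive linear operator on a closed convex set has a solution [17, Chapter II]. For the cone of positive semidefinite matrices, this provides $Y$ with
$$Y\ge0,\qquad Z:=\mathcal T(Y)+\gamma I-R\ge0,\qquad\operatorname{tr}(YZ)=0.$$
Let $\Pi$ be the orthogonal projector onto the range of $Y$. Then $\Pi Z=0$ and $\Pi Y=Y\Pi=Y$, so that
$$0=\operatorname{tr}(\Pi Z)=\operatorname{tr}(DY)+\gamma\operatorname{rank}Y-\operatorname{tr}(\Pi R).$$
If $Y\ne0$, it follows that $\gamma\operatorname{rank}Y<\operatorname{tr}R\le\gamma(\ell+1)$. Thus, $\operatorname{rank}Y\le\ell$ in any case.

Since $D$ commutes with $A_0$, the matrix $Q_0=\gamma I+D^{1/2}YD^{1/2}$ satisfies
$$-A_0^TQ_0-Q_0A_0=D^{1/2}(Z+R)D^{1/2}\ge C_0^TC_0.$$
The same argument for $(A_0^T,B_0^T)$ gives $P_0\ge\gamma I$ with $\operatorname{rank}(P_0-\gamma I)\le\ell$ and $A_0P_0+P_0A_0^T+B_0B_0^T\le0$.

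All eigenvalues of $P_0Q_0$ are at least $\gamma^2$, and $P_0Q_0=\gamma^2I$ on a subspace of codimension at most $2\ell$. By (L1), there is $\hat H\in\mathcal R_{2\ell}$ with $\|H-\hat H\|_\infty\le2\gamma+\eta$. The claim follows for small $\eta$, since $16/\pi<6$. $\square$

**Theorem 5.2.** *Assume (2) and (3). Let $\sigma_j$ be the HSVs of type I or type II, and let $\sigma_{\ell+1}>0$. Then there is a lifted ROM of order at most $3\ell$ such that, for all $T>0$ and all $u\in L^2_T$ with values in $U$,*
$$\|y-\hat y\|_{L^2_T}\le\frac{\varepsilon_\ell}{(1-\theta)^{3/2}}\|u\|_{L^2_T},\qquad\varepsilon_\ell:=12\,\sigma_{\ell+1}+\frac{6}{\ell+1}\sum_{j>\ell}\sigma_j.$$
*In the setting of Theorem 4.3, its bound is attained with $\varepsilon=\varepsilon_\ell$ and order at most $3\ell$.*

*Proof.* Let $G_\ell\in\mathcal R_\ell$ be the approximation of $G$ from (L2), and set $H=G-G_\ell$. Then $\sigma_j(H)\le\sigma_{\ell+1}$ for all $j$. The Hankel operator of $G_\ell$ has rank at most $\ell$, so we also have $\sigma_j(H)\le\sigma_{j-\ell}$ for $j>\ell$. Using the first estimate for $j\le2\ell$ and the second one otherwise, we find
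$$\sum_j\sigma_j(H)\le2\ell\,\sigma_{\ell+1}+\sum_{j>\ell}\sigma_j.$$
With $\hat H$ from Lemma 5.1, the model $\hat G=G_\ell+\hat H\in\mathcal R_{3\ell}$ satisfies (12) with $\varepsilon=\varepsilon_\ell$. It remains to apply Theorem 4.2 or Theorem 4.3. $\square$

**Remark.** If $\sigma_j\le cj^{-\alpha}$ with $\alpha>1$, Theorem 5.2 gives the error $O(r^{-\alpha})$ at order $r$, uniformly in $n$, $m$ and $p$. No better rate follows from the HSVs. To see this, take $N_i=0$, $A=-k^2I$ and $B=C=k\operatorname{diag}(\sqrt{\sigma_j})$. Then $P=Q=\operatorname{diag}(\sigma_j)$, and the linear system $(A,B,C)$ has the HSVs $\sigma_j/2$. For small controls, an error bound for a bilinear ROM implies the same bound for its linear part. Hence, every bilinear ROM of order $r$ has error at least $\sigma_{r+1}/2$.

## 6 Near-optimal reduced order models

We now compare lifted models with the best possible ones. Let $S=(A,B,C,N_1,\dots,N_m)$ be bilinear, and let (3) hold for some $k\ge0$. For $\theta\in(0,1]$ and independent Wiener processes $W_i$, consider
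$$dx=(A_kx+Bu)\,dt+\theta\sum_i N_ix\,dW_i,\qquad y=Cx,\qquad x(0)=0.\tag{16}$$
Let $\Gamma_\theta(S)$ be the gain from adapted $u$ to $y$ in $L^2(\Omega\times[0,\infty))$. We set $\Gamma_\theta(S)=\infty$ if (16) is not mean square stable. By the stochastic bounded real lemma [9, 15], $\Gamma_\theta(S)<\gamma$ holds if and only if some $X>0$ satisfies
$$A_k^TX+XA_k+\theta^2\sum_i N_i^TXN_i+C^TC+\gamma^{-2}XBB^TX<0.\tag{17}$$
Differentiating $x^TXx$ as in (11) shows that $\Gamma_\theta(S)$ also bounds the $L^2_T$-gain of the deterministic bilinear system for $|u|\le\theta k$.

For a bilinear ROM $\hat S$, let $S-\hat S$ be the usual block diagonal error system. We define the optimal error
$$\gamma_r(\theta)=\inf\{\Gamma_\theta(S-\hat S):\ \hat S\text{ bilinear of order at most }r\}.$$
This is the quantity that type II theory estimates. Indeed, the result of [5] for the drift $A_k$ bounds $\Gamma_1(S-\hat S)$ for type II BT by twice the sum of the neglected HSVs, which implies the bound in [23]. For $k=0$, $\gamma_r$ is the exact optimal $\mathcal H_\infty$-error of a stochastic system.

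We compare $\gamma_r$ with two numbers:
$$e_r=\inf_{\hat G_1\in\mathcal R_r}\|G_1-\hat G_1\|_\infty,\quad\text{where }G_1(s)=\begin{bmatrix}C\\M\end{bmatrix}(sI-A_k)^{-1}B,$$
$$d_r=\inf\{\sigma_{r+1}:\ P>0\text{ satisfies }(6)\}.$$
The linear system $G_1$ depends only on $S$ and on the solution of (4).

**Theorem 6.1.** *For all $r\ge0$ and $\theta\in(0,1)$,*
$$(1-\theta)^{3/2}\,\gamma_{2r}(\theta)\le\sqrt{e_r^2+d_r^2}\le\sqrt5\,\gamma_r(1).$$
*More precisely, $e_r\le2\gamma_r(1)$ and $d_r\le\gamma_r(1)$. Conversely, let $\varepsilon_1,\varepsilon_2>0$, let $\hat G_1\in\mathcal R_{r_1}$ satisfy $\|G_1-\hat G_1\|_\infty\le\varepsilon_1$, and let $P$ be a type II Gramian with $\sigma_{r_2+1}\le\varepsilon_2$. From these, one obtains a bilinear ROM of order at most $r_1+r_2$ with*
$$\Gamma_\theta(S-\hat S)\le(1-\theta)^{-3/2}\sqrt{\varepsilon_1^2+\varepsilon_2^2}.$$

*Proof. Step 1: the bounds on $e_r$ and $d_r$.* We use the Schur complement argument behind the rank conditions in [1, 16, 29]. Let $\hat S$ have order at most $r$ and $\Gamma_1(S-\hat S)<\gamma$. Let $X$ solve (17) for the error system, and partition it according to $(x,\hat x)$. Set
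$$Q'=X_{11},\qquad Y=X_{11}-X_{12}X_{22}^{-1}X_{21}>0.$$
The upper left block of (17) shows that $Q'$ satisfies (4) with "$\le$". Hence $Q'\ge Q$.

Next, we test (17) with $\zeta=[x;-X_{22}^{-1}X_{21}x]$. We have $X\zeta=[Yx;0]$, and $[x_1;x_2]^TX[x_1;x_2]\ge x_1^TYx_1$ for all $x_1,x_2$. Since the error system is block diagonal, this gives
$$A_k^TY+YA_k+\sum_i N_i^TYN_i+\gamma^{-2}YBB^TY\le0.$$
Thus, $P=\gamma^2Y^{-1}$ satisfies (6).

The matrix $Q'-Y$ is positive semidefinite of rank at most $r$. So all eigenvalues of $PQ'$ are at least $\gamma^2$, and at most $r$ of them are larger. Since $Q\le Q'$, it follows that $d_r\le\gamma$. Moreover, $M^TM\le\sum_iN_i^TQ'N_i$, so $P$ and $Q'$ satisfy the Lyapunov inequalities of $G_1$. Now (L1) gives $e_r\le2\gamma$.

*Step 2: construction of the ROM.* Let $P$ and $\hat G_1=(A_1,B_1,C_1)$ be as in the last statement of the theorem. By (6), there is a matrix $R$ with $A_kP+PA_k^T+RR^T=0$. The linear system $(A_k,R,[C;M])$ has the Gramians $P$ and $Q$. By (L2), it has a stable approximation $(A_2,R_2,C_2)$ of order at most $r_2$ with Hankel error at most $\varepsilon_2$.

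For $a\in\mathbb R^n$, consider the past input $R^Te^{-A_k^Tt}P^{-1/2}a$, $t\le0$. It has norm $|a|$ and steers the full system to $P^{1/2}a$ at time zero. It steers the approximation to a state $E_2a$, which is linear in $a$. Hence,
$$\int_0^\infty|\Delta(t)a|^2dt\le\varepsilon_2^2|a|^2,\qquad\Delta(t):=\begin{bmatrix}C\\M\end{bmatrix}e^{A_kt}P^{1/2}-C_2e^{A_2t}E_2.\tag{18}$$
We set $\varepsilon^2=\varepsilon_1^2+\varepsilon_2^2$ and
$$\hat A_k=\operatorname{diag}(A_1,A_2),\qquad\hat B=[B_1;0],\qquad\hat E=[0;E_2],\qquad[\hat C;\hat M]=[C_1,C_2].$$
Let $V$ be given by (13) and (14) with the type II matrix $F$. The ROM $\hat S$ consists of $\hat A=\hat A_k-\frac{k^2}2I$, $\hat B$, $\hat C$ and $\hat N_i=\hat EP^{-1/2}N_iV$.

*Step 3: mean square stability.* Consider $z(t)=e^{A_kt}P^{1/2}a$, $\hat x(t)=e^{\hat A_kt}\hat Ea$ and $\hat y=\hat C\hat x$ in $L^2(0,\infty)$. By (6) and (18), conditions (a) and (b) of Lemma 4.1 hold with $\nu=|a|$. Thus, $\int_0^\infty|FV\hat x|^2dt\le|a|^2/\theta$. In other words, the observability Gramian $Y_1$ of $(\hat A_k,FV)$ satisfies $\hat E^TY_1\hat E\le\theta^{-1}I$.

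Let $\hat A_k^TY_0+Y_0\hat A_k=-I$ and $Y_\eta=Y_1+\eta Y_0>0$. For small $\eta>0$, we have $\theta^2\hat E^TY_\eta\hat E\le I$. Therefore,
$$\hat A_k^TY_\eta+Y_\eta\hat A_k+\theta^2\sum_i\hat N_i^TY_\eta\hat N_i\le-\eta I.$$
So the ROM is mean square stable, and by (3) the same is true for the error system.

*Step 4: the error bound.* Let $x$ and $\hat x$ solve (16) for $S$ and $\hat S$, respectively. Set $\xi=V\hat x$ and $w_i=\theta P^{-1/2}N_i\xi$. Then $w=\theta F\xi$, and (c) holds in $L^2(\Omega\times[0,T])$. We define
$$dz=(A_kz+Bu)\,dt+\sum_iP^{1/2}w_i\,dW_i,\qquad z(0)=0.$$
Itô's formula and (6) give
$$\frac{d}{dt}\,\mathbb E\,z^TP^{-1}z\le\mathbb E\big(|u|^2+|w|^2-|Fz|^2\big),$$
which implies (a). The difference $e=x-z$ solves $de=A_ke\,dt+\theta\sum_iN_i(x-\xi)\,dW_i$. By (4),
$$\frac{d}{dt}\,\mathbb E\,e^TQe=\mathbb E\big(\theta^2|M(x-\xi)|^2-|Ce|^2-|Me|^2\big),$$
which implies (d).

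Finally, $[Cz-\hat y;Mz-\hat M\hat x]$ is the sum of the response of $G_1-\hat G_1$ to $u$ and of $\sum_i\int_0^t\Delta(t-t')w_i(t')\,dW_i(t')$. By the Itô isometry and (18), its norm is at most $\varepsilon_1\|u\|+\varepsilon_2\|w\|\le\varepsilon\nu$. This is (b). Lemma 4.1 gives the bound on $\Gamma_\theta(S-\hat S)$. Taking $r_1=r_2=r$, $\varepsilon_1\downarrow e_r$ and $\varepsilon_2\downarrow d_r$ completes the proof. $\square$

Theorem 6.1 turns every approximation algorithm for linear $\mathcal H_\infty$ model reduction into one for bilinear systems, because $d_r$ can be approximated by convex optimisation. We give one instance, in which the linear step uses the relaxation of Megretski [18].

**Corollary 6.2.** *Let $Q>0$, $r\ge1$ and $\gamma>\gamma_r(1)$. There are two feasible semidefinite programs, of size polynomial in $n$, $m$, $p$ and $r$, with the following property. For every $\theta\in(0,1)$, any pair of solutions yields a bilinear ROM of order at most $2(m+1)r$ with*
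$$\Gamma_\theta(S-\hat S)\le7(1-\theta)^{-3/2}\gamma.$$
*In particular, the deterministic outputs satisfy $\|y-\hat y\|_{L^2_T}\le7(1-\theta)^{-3/2}\gamma\,\|u\|_{L^2_T}$ for $|u|\le\theta k$.*

*Proof.* The first program asks for $X>0$ and $Z\ge0$ such that $P=X^{-1}$ satisfies (6) and
$$Q-\gamma^2X\le Z,\qquad\operatorname{tr}(Q^{-1}Z)\le r.$$
By a Schur complement, (6) is a linear matrix inequality in $X$. The matrix $\gamma^2Q^{-1/2}XQ^{-1/2}$ has the eigenvalues $\gamma^2/\sigma_j^2$. For given $X$, a suitable $Z$ therefore exists if and only if
$$\sum_{j=1}^n\max\{0,1-\gamma^2/\sigma_j^2\}\le r.$$
Since $d_r<\gamma$, the program is feasible. Every solution satisfies $\sigma_{2r+1}\le\sqrt2\,\gamma$.

The second program asks for a real even polynomial $a$ of degree at most $2r$ and a real matrix polynomial $b$ of degree less than $2r$ such that
$$a(i\omega)\ge(1+\omega^2)^r,\qquad|G_1(i\omega)a(i\omega)-b(i\omega)|\le2\gamma\,a(i\omega),\qquad\omega\in\mathbb R.$$
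Since $e_r<2\gamma$, some $b_0/a_0\in\mathcal R_r$ with a scalar Hurwitz polynomial $a_0$ of degree $r$ approximates $G_1$ within $2\gamma$. A sufficiently large multiple of $(a_0(s)a_0(-s),\,b_0(s)a_0(-s))$ is then feasible.

After division by $(1+\omega^2)^r$ and a Schur complement, the constraints state that certain rational Hermitian matrix functions are positive semidefinite on $i\mathbb R$. These functions have fixed poles and depend affinely on $(a,b)$. The Kalman–Yakubovich–Popov lemma [22] converts the constraints into linear matrix inequalities of polynomial size.

For any solution, $a$ has $r$ zeros in each open half-plane. Thus, $b/a=H_-+H_+$ with strictly proper stable and antistable parts. Each part has $m$ columns, and hence McMillan degree at most $mr$. The distance of $H_+$ from $G_1-H_-\in\mathcal H_\infty$ is at most $2\gamma$. By (L3), there is a stable $K$ of degree at most $mr$ with $\|H_+-K\|_{L^\infty}\le2\gamma$. In particular, $|K(\infty)|\le2\gamma$.

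It follows that $\hat G_1=H_-+K-K(\infty)\in\mathcal R_{2mr}$ satisfies $\|G_1-\hat G_1\|_\infty\le6\gamma$. We apply Theorem 6.1 with $\varepsilon_1=6\gamma$ and $\varepsilon_2=\sqrt2\,\gamma$, and note that $\sqrt{38}<7$. $\square$

A suitable $\gamma$ can be found by bisection. For a single-input system, the ROM has order at most $4r$.

**Remark.** The error at level $\theta<1$ is compared with the optimum at level one. We do not know whether this margin can be removed from Theorem 6.1. For deterministic systems, $\Gamma_\theta$ is an upper bound for the worst-case gain and need not equal it. The comparison is then with all ROMs whose error is certified by (17), including those obtained by type II BT with any choice of Gramians.

## 7 Conclusions

We have associated a linear system with a bilinear control system and shown that each of its stable reduced models lifts to a bilinear ROM of the same order. The $\mathcal H_\infty$-error increases only by a factor that depends on the relative size of the controls. This provides an error certificate for any linear MOR scheme, works with both types of Gramians, and covers nonlinearities whose Jacobian lies in an ellipsoid. It also leads to an a priori bound that improves the sum of the neglected HSVs by a factor of the reduced order and has the optimal rate. For the gain used in the type II theory, we have identified the optimal error up to constants and a margin in the bilinear term. For a fixed number of inputs, this error is attained up to constant factors in accuracy and order by semidefinite programming.
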